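\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\GP}{\mathscr{GP}}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Chain conditions for products of monoids]{Chain conditions on congruences for direct products and graph products of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Monoid, act, artinian, noetherian, congruence, direct product, graph product}
\subjclass[2020]{20M10, 20M30, 20F65, 06A07}

\begin{abstract}
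The ascending and descending chain conditions on subgroups, and on normal subgroups, pass to finite direct products of groups. We prove that the corresponding four conditions, on left congruences and on two-sided congruences, pass to finite direct products of monoids. All four statements come from a result on acts: if $A$ is an artinian (noetherian) $M$-act and $B$ is an artinian (noetherian) $N$-act, then $A\times B$ is an artinian (noetherian) $(M\times N)$-act. The noetherian case rests on a theorem about groups, which we prove using the algebraic torus theorem: a noetherian group acting on a directed poset whose principal up-sets are well-quasi-ordered acts on some orbit through a virtually polycyclic quotient. We go on to determine the graph products of monoids that satisfy each of the four conditions. This settles the problems on chain conditions posed by Yang and Gould.
\end{abstract}

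\maketitle

\section{Introduction}

Chain conditions on congruences are among the most basic finitary conditions for a class of algebras, and this paper determines how they behave under products of monoids. A monoid is \emph{left artinian} (\emph{left noetherian}) if its left congruences satisfy the descending (ascending) chain condition. Together with the two chain conditions on two-sided congruences, this gives four conditions, up to left-right duality. For a group they are the minimal and maximal conditions on subgroups and on normal subgroups. The one-sided conditions for semigroups were studied by Hotzel \cite{hotzel} and Kozhukhov \cite{kozhukhov}, and more recently by Miller and Ru\v{s}kuc \cite{miller}. For the corresponding conditions on acts, see \cite{khosravi,km}.

It is elementary that each of the four conditions passes to the direct product of two groups. The argument relies on modularity, which is not available for monoids. Nor do rings suggest a positive answer, since the tensor product of two fields need be neither artinian nor noetherian. It is known that the direct product of a left noetherian monoid with a finite monoid is left noetherian \cite{miller}, and the commutative noetherian case follows from the theorems of Budach and R\'edei (see \cite[Section 2]{miller}).

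Yang and Gould \cite{yang} recently examined finitary conditions for graph products, a construction that includes both free products and finite direct products. They showed that weak left coherency and several related conditions pass from the vertex monoids to a graph product, and they described the graph products in which every left ideal is finitely generated. They close by proposing a study of the descending chain condition on left congruences and of the chain conditions on two-sided congruences, first for direct products and then for graph products. In particular, they point out that it is not known whether the direct product of two left artinian monoids is left artinian.

We carry out this programme, working with acts so as to treat one-sided and two-sided congruences together. Let $A$ be an $M$-act and $B$ an $N$-act, where $M$ and $N$ are arbitrary monoids. Our main results, Theorems~\ref{thm:dcc} and~\ref{thm:acc}, say that if the congruences of $A$ and of $B$ satisfy the descending (respectively, ascending) chain condition, then so do the congruences of the $(M\times N)$-act $A\times B$. Consequently, \emph{each of the four chain conditions is preserved by finite direct products of monoids} (Theorem~\ref{thm:direct}). The left noetherian case is the question in \cite[Open Problem 4.8]{miller}. Theorems~\ref{thm:gpdcc} and~\ref{thm:gpacc} then describe the graph products satisfying each condition.

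The two proofs start alike. In a minimal counterexample, a congruence on $A\times B$ is essentially a family of isomorphisms between subacts. In the descending case such an isomorphism is determined by its value at a single point, which brings us back to artinian groups. In the ascending case the isomorphisms give rise to a noetherian group that acts only partially, and finite generation of this group does not by itself give finite generation of the congruence. Noetherian groups can be very complicated \cite{olshanskii}. We show in Theorem~\ref{thm:tame} that those arising here are virtually polycyclic modulo a normal subgroup with a finite orbit. The proof is an induction based on the algebraic torus theorem of Dunwoody and Swenson \cite{ds}; Sageev and Wise \cite{sw} use that theorem in a similar way for groups acting on cube complexes.

The paper is organised as follows. Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:dcc} deals with the descending chain condition for acts. Section~\ref{sec:groups} contains the group theory needed for the ascending chain condition, which is treated in Section~\ref{sec:acc}. We apply the results to direct products of monoids in Section~\ref{sec:direct} and to graph products in Section~\ref{sec:gp}.

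\section{Preliminaries}\label{sec:prelim}

Maps are written on the left. We abbreviate the ascending and descending chain conditions to ACC and DCC.

\subsection{Well-quasi-orders}

In a quasi-ordered set we write $\up x=\{y:y\geq x\}$ and $\down x=\{y:y\leq x\}$. A set is \emph{directed} if it is non-empty and any two of its elements have a common upper bound in it. An \emph{order ideal} is a directed down-set.

A quasi-ordered set is \emph{well-quasi-ordered} (wqo) if every sequence $x_1,x_2,\dots$ has $x_i\leq x_j$ for some $i<j$. We use the following standard facts without comment (see \cite{higman}). Being wqo is equivalent to ACC on up-sets, to DCC on down-sets, and to having neither infinite antichains nor infinite strictly descending chains. In a wqo set, every subset $Y$ has a \emph{finite basis}, that is, a finite subset such that each element of $Y$ lies above one of its members, and every down-set is a finite union of order ideals. Finite unions and finite products of wqo sets are wqo.

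\begin{Rem}\label{rem:directed}
Let $(c_i)$ be a family in a poset with DCC, indexed by a directed set, such that $c_j\leq c_i$ whenever $i\leq j$. Then the family has a least member, and $c_i$ equals this member for all sufficiently large $i$.
\end{Rem}

\subsection{Acts}

An \emph{$M$-act} is a non-empty set on which the monoid $M$ acts on the left, with $1$ acting trivially. For convenience we allow subacts to be empty. An act is \emph{noetherian} (\emph{artinian}) if its congruences satisfy ACC (DCC). Both properties pass to subacts and quotients. A non-empty subact $Y$ of $X$ determines the Rees congruence $\rho_Y$ and the Rees quotient $X/Y$. Hence the subacts of a noetherian (artinian) act satisfy ACC (DCC).

For a congruence $\theta$ we write $Y\theta$ for the subact of elements that are $\theta$-related to some element of $Y$. A chain of congruences \emph{stabilises on} a subset $Y$ if its intersections with $Y\times Y$ stabilise.

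\begin{Lem}\label{lem:ext}
Let $Y$ be a subact of $X$ and let $(\theta_n)$ be an ascending or descending chain of congruences on $X$ that stabilises on $Y$.
\begin{enumerate}
\item[(i)] If $Y\theta_n=\overline Y$ for all large $n$ and the chain stabilises on $X\setminus\overline Y$, then it stabilises.
\item[(ii)] If $Y\neq\emptyset$ and the chain $(\theta_n\vee\rho_Y)$ stabilises, then so does $(\theta_n)$.
\end{enumerate}
Consequently, $X$ is noetherian if $Y$ and $X/Y$ are, or if $X$ is the union of two noetherian subacts. The same holds with `artinian' in place of `noetherian'.
\end{Lem}

\begin{proof}
For (i), let $m,n$ be large and let $x\,\theta_n\,x'$ with $x\in\overline Y$. Then $x'\in\overline Y$, so $x\,\theta_m\,y$ and $x'\,\theta_m\,y'$ for some $y,y'\in Y$. The elements $y,y'$ are related by the larger of $\theta_m,\theta_n$, and hence by both. Thus $x\,\theta_m\,x'$. Part (ii) follows, as $\theta_n\vee\rho_Y=\theta_n\cup(Y\theta_n\times Y\theta_n)$.

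If $X=Y\cup Z$, then $X/Y$ is either a quotient of $Z$ or is $Z$ with a fixed point adjoined. In the latter case a congruence on $X/Y$ is determined by its restriction to $Z$ and the subact of elements related to the new point. The final claims follow.
\end{proof}

Two elements $a,a'$ of an $M$-act are \emph{twins} if, for all $s,t\in M$, we have $sa=ta$ exactly when $sa'=ta'$. This means that there is an isomorphism $Ma\to Ma'$, necessarily unique, taking $a$ to $a'$.

If $A$ is an $M$-act and $B$ is an $N$-act, then $A\times B$ is an $(M\times N)$-act under $(s,t)(a,b)=(sa,tb)$. For a congruence $\theta$ on $A\times B$ and $b\in B$ we put
\[\theta^b=\{(a,a'):(a,b)\,\theta\,(a',b)\}.\]
This is a congruence on $A$, and $\theta^b\subseteq\theta^{tb}$ for all $t\in N$. The congruence ${}^a\theta$ on $B$ is defined symmetrically. A congruence is \emph{trivial} if it is the equality relation.

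\begin{Lem}\label{lem:twins}
If $(a,b)\,\theta\,(a',b')$ and both $\theta^b$ and $\theta^{b'}$ are trivial, then $a$ and $a'$ are twins.
\end{Lem}

\begin{proof}
If $sa=ta$, then $(sa',b')\,\theta\,(sa,b)=(ta,b)\,\theta\,(ta',b')$, so that $sa'=ta'$. The converse is symmetric.
\end{proof}

\subsection{Groups}

A group is \emph{noetherian} (\emph{artinian}) if its subgroups satisfy ACC (DCC). Both classes, and the class of virtually polycyclic groups, are closed under subgroups, quotients and extensions. A subgroup of a virtually polycyclic group has finite index if and only if it has the same Hirsch length as the whole group \cite{segal}. We also recall that a finitely generated group has only finitely many subgroups of each finite index.

For subgroups $H,K$ of a group $G$ we write $H\lesssim K$ if $H\cap K$ has finite index in $H$. We say that $H$ and $K$ are \emph{commensurable}, written $H\sim K$, if $H\lesssim K$ and $K\lesssim H$. A subgroup is \emph{commensurated} if it is commensurable with all its conjugates. The stabiliser of an object $x$ is denoted by $G_x$.

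A subset $C$ of a $G$-set is \emph{almost invariant} if the symmetric difference $C\mathbin{\triangle}gC$ is finite for every $g\in G$. If $G$ has a finite symmetric generating set $\Sigma$, this says that only finitely many edges leave $C$ in the \emph{Schreier graph}, whose edges join $w$ to $\sigma w$ for $\sigma\in\Sigma$. For a subgroup $L$ we write $e(G,L)>1$ if $G/L$ has an almost invariant subset that is infinite and has infinite complement. A group \emph{splits over} a subgroup $E$ if it is an HNN-extension over $E$, or an amalgamated free product over $E$ of two groups properly containing $E$.

We need the following three results.

\begin{Thm}\label{thm:cited}
Let $G$ be a finitely generated group and $L$ a finitely generated subgroup.
\begin{enumerate}
\item[(i)] {\rm(\cite{ds}, as stated in \cite[Section 2.2]{sw})} If $L$ is virtually polycyclic and $e(G,L)>1$, then $G$ is virtually polycyclic, or has a non-elementary Fuchsian quotient, or splits over a virtually polycyclic subgroup.
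\item[(ii)] {\rm(\cite{dr}, \cite[Theorem 3.12]{ss})} If $L$ is commensurated and $e(G,L)>1$, then $G$ splits over a subgroup commensurable with $L$.
\item[(iii)] {\rm(\cite{ckrw})} If $G$ is virtually polycyclic and $L$ is commensurated, then some subgroup of finite index in $L$ is normal in $G$.
\end{enumerate}
\end{Thm}

Part (iii) is proved in \cite{ckrw} for separable commensurated subgroups of finitely generated groups; every subgroup of a virtually polycyclic group is separable, by a theorem of Mal'cev.

\begin{Cor}\label{cor:split}
Let $G$ be a noetherian group and let $e(G,L)>1$.
\begin{enumerate}
\item[(i)] If $L$ is virtually polycyclic, then so is $G$.
\item[(ii)] If $L$ is commensurated, then $G$ has a normal subgroup $E\sim L$ with $G/E$ virtually cyclic.
\end{enumerate}
\end{Cor}

\begin{proof}
The group $G$ has no non-abelian free subgroup, and so no non-elementary Fuchsian quotient. For the same reason, a splitting of $G$ over $E$ is either an amalgam in which $E$ has index $2$ in both factors, or an ascending HNN-extension. The latter cannot be strictly ascending, as it would then contain an infinite ascending chain of conjugates of $E$. So $E$ is normal and $G/E$ is infinite dihedral or infinite cyclic. Now apply Theorem~\ref{thm:cited}.
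\end{proof}

\section{The descending chain condition}\label{sec:dcc}

The aim of this section is to show that the product of two artinian acts is artinian. Throughout the section an $M$-act is quasi-ordered by
\[x\leq y\iff x\in My.\]
The subacts are the down-sets, so an artinian act is wqo. We begin with three lemmas.

\begin{Lem}\label{lem:rigid}
Let $A$ be a directed artinian act. For all sufficiently large $a\in A$, every isomorphism between subacts of $A$ that fixes $a$ is an identity map.
\end{Lem}

\begin{proof}
Let $\kappa_a$ be the equivalence relation generated by the graphs of all isomorphisms between subacts that fix $a$. It is a congruence, and $\{a\}$ is one of its classes. If $a\leq a'$, then an isomorphism fixing $a'$ fixes $a$, so $\kappa_{a'}\subseteq\kappa_a$. By Remark~\ref{rem:directed}, for large $a$ the congruence $\kappa_a$ is contained in every $\kappa_{a'}$, and is therefore trivial.
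\end{proof}

\begin{Lem}\label{lem:aut}
Let $A$ be an artinian $M$-act and let $a\in A$. Then $\Aut(Ma)$ is an artinian group, and only finitely many subacts of $A$ are isomorphic to $Ma$.
\end{Lem}

\begin{proof}
The orbits of a subgroup of $\Aut(Ma)$ are the classes of a congruence on $Ma$. An automorphism is determined by its value at $a$, so the subgroup can be recovered from the class of $a$. This proves the first claim.

If a subact were isomorphic to a proper subact of itself, then iterating the isomorphism would give an infinite descending chain of subacts. So the subacts isomorphic to $Ma$ are pairwise incomparable. They are cyclic and $A$ is wqo, so there are finitely many.
\end{proof}

If a group $G$ acts freely on the right of a set $\Omega$, then by a \emph{coset} we mean a set $\omega\cdot H$ with $\omega\in\Omega$ and $H$ a subgroup of $G$.

\begin{Lem}\label{lem:cosets}
If $G$ is artinian, then the finite unions of cosets in $\Omega$ satisfy DCC.
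\end{Lem}

\begin{proof}
Cosets satisfy DCC, and a non-empty intersection of two cosets is a coset. Call a set \emph{bad} if it contains an infinite strictly descending chain of finite unions of cosets. If a finite union of cosets is bad, then so is one of these cosets, as we see by intersecting the chain with each of them. So if the lemma fails, there is a minimal bad coset $C$. The second term of a chain in $C$ is a bad finite union of cosets properly contained in $C$, a contradiction.
\end{proof}

\begin{Thm}\label{thm:dcc}
If $A$ is an artinian $M$-act and $B$ is an artinian $N$-act, then $A\times B$ is an artinian $(M\times N)$-act.
\end{Thm}

\begin{proof}
Put $S=M\times N$ and $X=A\times B$. The order on $X$ is the product order, so $X$ is wqo and its subacts satisfy DCC.

Suppose that $X$ is not artinian. Replacing $A$ and then $B$ by a minimal subact for which this is so, we may assume that $A'\times B$ and $A\times B'$ are artinian for all proper subacts $A'$ and $B'$. By Lemma~\ref{lem:ext}, $A$ is not the union of two proper subacts. Since each $A\setminus\up a$ is a proper subact, $A$ is directed. Likewise $B$ is directed. Moreover, for every $x\in X$ the subact $X\setminus\up x$ is artinian, being a union $(A'\times B)\cup(A\times B')$ with $A',B'$ proper.

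Let $\theta_1\supsetneq\theta_2\supsetneq\cdots$ be congruences on $X$, and write $[x]_n$ for the $\theta_n$-class of $x$. We are free to discard finitely many terms of the chain. By Lemma~\ref{lem:ext}(i), it is enough to show that the chain stabilises on some $\up x$.

\smallskip
{\bf Step 1} \emph{We reduce to classes consisting of twins.}
The congruences $\theta_n^b$ decrease as $n$ and $b$ increase. By Remark~\ref{rem:directed} there is a least one, $\alpha$, and $\theta_n^b=\alpha$ for all large $n$ and $b$. Define $\beta$ on $B$ in the same way. Every $\theta_n$ contains $\alpha\times\beta$, so we may replace $A$ and $B$ by $A/\alpha$ and $B/\beta$; this preserves our assumptions.

We may therefore choose $x_1=(a_1,b_1)$ so that $\theta_n^b$ and ${}^a\theta_n$ are trivial for all $n$ and all $(a,b)\geq x_1$. We take $a_1$ and $b_1$ large enough to satisfy Lemma~\ref{lem:rigid}.

Let $Y=X\setminus\up x_1$. We may assume that $Y\theta_n$ does not depend on $n$. By Lemma~\ref{lem:ext}(i) it is not the whole of $X$, so we may choose $x_0$ outside it. As $Y\theta_n$ is a subact,
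\[[x]_n\subseteq\up x_1\qquad\text{for all }n\text{ and all }x\geq x_0.\]
By Lemma~\ref{lem:twins}, any two elements $x',x''$ of such a class are twins in each coordinate. For any two such coordinatewise twins, let $\iota_{x',x''}:Sx'\to Sx''$ be the product of the two isomorphisms that take the coordinates of $x'$ to those of $x''$. If $x'\,\theta_n\,x''$, then $y\,\theta_n\,\iota_{x',x''}(y)$ for all $y\in Sx'$.

\smallskip
{\bf Step 2} \emph{We move all the classes to $x_0$.}
For $x\geq x_0$ choose $u\in S$ with $ux=x_0$, and put
\[O_n(x)=u[x]_n\subseteq[x_0]_n.\]
This does not depend on $u$, because the elements of $[x]_n$ are twins of $x$. If $x\leq y$, say $x=vy$, then $O_n(y)=uv[y]_n\subseteq O_n(x)$. So the sets $O_n(x)$ decrease as $n$ and $x$ increase.

Multiplication by $u$ is injective on $[x]_1$. Indeed, if $x',x''\in[x]_1$ and $ux'=ux''$, then $\iota_{x',x''}$ fixes $ux'$. Since $ux'\in[x_0]_1\subseteq\up x_1$, it fixes $x_1$. By the choice of $x_1$ it is the identity, and so $x'=x''$.

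\smallskip
{\bf Step 3} \emph{Each $O_n(x)$ is a finite union of cosets.}
For $x=(a,b)$ let $G(x)=\Aut(Ma)\times\Aut(Nb)$, acting on $Sx$. Let $\Omega$ be the set of coordinatewise twins of $x_0$. The group $G(x_0)$ is artinian by Lemma~\ref{lem:aut}, and it acts freely on the right of $\Omega$ by
\[\omega\cdot g=\iota_{x_0,\omega}(gx_0).\]

Fix $n$ and $x\geq x_0$. The set $H=\{h\in G(x):hx\,\theta_n\,x\}$ is a subgroup of $G(x)$. For $x'\in[x]_n$, the elements of $[x]_n$ that generate the subact $Sx'$ are exactly those of $\iota_{x,x'}(Hx)$. By Lemma~\ref{lem:aut}, only finitely many subacts $Sx'$ arise. The same lemma shows that the stabiliser $H_0$ of $Sx_0$ in $H$ has finite index.

Thus $[x]_n$ is a finite union of sets $\iota(H_0x)$, where $\iota$ is a product of isomorphisms defined on $Sx$. Now
\[u\,\iota(H_0x)=\iota(H_0x_0)=\iota(x_0)\cdot\overline{H}_0,\]
where $\overline H_0\leq G(x_0)$ consists of the restrictions to $Sx_0$ of the elements of $H_0$. This proves the claim.

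\smallskip
By Lemma~\ref{lem:cosets} and Remark~\ref{rem:directed}, there are $m$ and $x_2\geq x_0$ such that $O_n(x)$ is constant for $n\geq m$ and $x\geq x_2$. The injectivity in Step 2 gives $[x]_n=[x]_m$ for all such $n$ and $x$. Hence the chain stabilises on $\up x_2$, a contradiction.
\end{proof}

\section{Noetherian groups acting on ordered sets}\label{sec:groups}

In this section $P$ is a directed poset in which $\up x$ is wqo for every $x\in P$. Groups act on $P$ by order automorphisms, not necessarily faithfully.

Every order ideal of $P$ is a poset of the same kind. An order ideal $I$ containing a point $p$ is determined by $I\cap\up p$, so the order ideals containing $p$ satisfy DCC.

\begin{defn}
A group $G$ acting on $P$ is \emph{tame} if it has a normal subgroup $K$ such that $K$ has a finite orbit on $P$ and $G/K$ is virtually polycyclic.
\end{defn}

Our aim is to show that every noetherian group acting on $P$ is tame. The first lemma holds for all groups.

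\begin{Lem}\label{lem:orbits}
Let $G$ act on $P$.
\begin{enumerate}
\item[(i)] Every wqo orbit of $G$ is finite.
\item[(ii)] If $x\leq y$, then $G_x\lesssim G_y$.
\item[(iii)] If $I$ is an order ideal and $x\in I$, then $G_x\lesssim G_I$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $gy>y$, then $y>g^{-1}y>g^{-2}y>\cdots$. So a wqo orbit is an antichain, and hence finite. This proves (i). Applying (i) to the orbit $G_xy\subseteq\up x$ gives (ii).

For (iii), suppose that the $G_x$-orbit of $I$ is infinite. We construct $z_1,z_2,\ldots\in\up x\setminus I$. Given $z_1,\dots,z_{j-1}$, the subgroup of $G_x$ fixing them has finite index by (ii), so it contains an element $g$ with $gI\not\subseteq I$. Since $I$ is directed, there is $y\in I\cap\up x$ with $gy\notin I$; put $z_j=gy$. If $i<j$ and $z_i\leq z_j$, then $z_i=g^{-1}z_i\leq y$, which is impossible as $z_i\notin I$. This contradicts $\up x$ being wqo.
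\end{proof}

By (ii), a subgroup that has a finite orbit at $x$ has a finite orbit at every $y\geq x$.

\begin{Lem}\label{lem:tame}
Let $G$ be a noetherian group acting on $P$.
\begin{enumerate}
\item[(i)] Subgroups of a tame group are tame. If $G$ has a tame normal subgroup with virtually polycyclic quotient, then $G$ is tame. In particular, a subgroup of $G$ commensurable with a tame subgroup is tame.
\item[(ii)] If $G$ is tame, then the subgroup $K$ in the definition can be chosen so that $G_y\lesssim K$ for all $y\in P$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The first statement is clear. Let $H$ be a tame normal subgroup with $G/H$ virtually polycyclic, and let $K\trianglelefteq H$ witness that $H$ is tame. The conjugates of $K$ in $G$ are normal in $H$. By ACC, the normal closure $\overline K$ of $K$ in $G$ is the product of finitely many of them. These all have finite orbits at any sufficiently large point $y$, and since they normalise one another, $\overline Ky$ is finite. As $G/\overline K$ is virtually polycyclic, $G$ is tame. For the last statement, pass to normal cores.

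(ii) Let $K\trianglelefteq G$ have a finite orbit at $x$, with $G/K$ virtually polycyclic. For $y\geq x$ we have $G_y\sim G_yK$. Choose $z\geq x$ so that the Hirsch length of $G_zK/K$ is as large as possible. By Lemma~\ref{lem:orbits}(ii), $G_y\sim G_z$ for all $y\geq z$, and hence $G_y\lesssim G_z$ for all $y\in P$. Taking $y=gz$ for $g\in G$ shows that $G_z$ is commensurated. By Theorem~\ref{thm:cited}(iii), applied in $G/K$, there is a normal subgroup of $G$ that contains $K$ and is commensurable with $G_z$. This subgroup has the required properties.
\end{proof}

An order ideal $I$ is \emph{$G$-cofinal} if every $G$-orbit in $P$ meets $I$. The next result supplies the subgroup to which we shall apply induction.

\begin{Prop}\label{prop:wall}
Let $G$ be a finitely generated group acting on $P$ with no finite orbit. Then there is a $G$-cofinal order ideal $J\neq P$ such that $e(G,G_J)>1$.
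\end{Prop}

\begin{proof}
Give the set $\mathscr X$ of order ideals of $P$ the topology induced from the product space $2^P$. For $p\in P$ let $\mathscr X_p$ be the open set of order ideals containing $p$. We first establish three properties.

(a) \emph{$\mathscr X_p$ is compact.} Let $D$ lie in its closure in $2^P$. Then $D$ is a down-set containing $p$. Let $u,v\in D$, and take a finite basis of $\up p\cap\up u\cap\up v$. Every order ideal containing $p,u,v$ contains a member of this basis, and hence so does $D$. Thus $D$ is directed.

(b) \emph{Every $I\in\mathscr X$ has a neighbourhood whose members are all contained in $I$.} Choose $p\in I$, and take the order ideals that contain $p$ and avoid a finite basis of $\up p\setminus I$.

(c) \emph{Every non-empty subset of $\mathscr X$ has an isolated point.} Choose $p$ in one of its members. By (b), a minimal member containing $p$ is isolated.

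By (c), every $I\in\mathscr X$ has an ordinal Cantor--Bendixson rank. The rank is $G$-invariant and attains a maximum on each non-empty compact set. An accumulation point of a set of points of rank $\lambda$ has rank greater than $\lambda$.

Fix $p\in P$ and a finite symmetric generating set of $G$. For $I\in\mathscr X$ let $d(I)$ be the least length of an element $g$ with $p\in gI$, or $\infty$ if there is none. For $r\geq1$ put
\[\mathscr Y_r=\{I\in\mathscr X_p: d(gI)=r\text{ for some }g\text{ of length }r\}.\]
Membership of $\mathscr Y_r$ depends on only finitely many points of $P$, so $\mathscr Y_r$ is closed in $\mathscr X_p$. Also $\mathscr Y_{r+1}\subseteq\mathscr Y_r$, and if $d(I)=r$ then $gI\in\mathscr Y_r$ for some $g$ of length $r$. Let $\mathscr Y$ be the set of $G$-cofinal members of $\bigcap_r\mathscr Y_r$. By (b), a limit of $G$-cofinal order ideals is $G$-cofinal, so $\mathscr Y$ is compact.

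We claim that $\mathscr Y\neq\emptyset$. Let $x\geq p$. If $d$ were bounded on the orbit of $\down x$, then $Gx$ would be covered by finitely many translates of $\up p$, and so would be finite by Lemma~\ref{lem:orbits}(i). Therefore, for each $r$, some translate $I_{x,r}$ of $\down x$ lies in $\mathscr Y_r$. Let $I$ be a cluster point of the net $(I_{x,r})$, which is indexed by $\up p\times\mathbb N$. Then $I$ lies in every $\mathscr Y_r$. By (b) it contains $I_{x,r}$ for arbitrarily large $x$, so it is $G$-cofinal. This proves the claim.

Choose $J\in\mathscr Y$ of maximal rank, and let $W$ be its $G$-orbit. Note that $J\neq P$, since $P\notin\mathscr Y_1$. If every $W\cap\mathscr Y_r$ were infinite, we could choose distinct $J_r\in W\cap\mathscr Y_r$, and an accumulation point of these would be a member of $\mathscr Y$ of greater rank. So $W\cap\mathscr Y_r$ is finite for some $r$. Put
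\[C=\{I\in W:d(I)\geq r\}.\]
In the Schreier graph on $W$, a vertex of $C$ with a neighbour outside $C$ has $d(I)=r$, and so lies within distance $r$ of $W\cap\mathscr Y_r$. Hence $C$ is almost invariant. It is infinite because $d$ is unbounded on $W$.

Finally, let $F$ be a finite subset of $G$, and let $x$ be an upper bound for $F^{-1}p$. Some $I\in W$ contains $x$, and then $p\in gI$ for all $g\in F$. So $W\setminus C$ contains balls of arbitrarily large radius in an infinite connected graph, and is infinite. Thus $e(G,G_J)>1$.
\end{proof}

\begin{Lem}\label{lem:comm}
Let $G$ be a noetherian group and let $e(G,L)>1$. If $D$ is a commensurated subgroup with $L\lesssim D$, then either $D$ has finite index in $G$ or $D\sim L$.
\end{Lem}

\begin{proof}
Replacing $L$ by $L\cap D$, we may assume that $L\leq D$. Suppose that $G/D$ and $D/L$ are both infinite. Let $C\subseteq G/L$ be almost invariant and infinite, with infinite complement. For $g\in G$ put $C_g=\{w\in D/L:gw\in C\}$. Any two of these sets have finite symmetric difference, and $C_{gd}=d^{-1}C_g$ for $d\in D$.

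Since $D$ is finitely generated, only finitely many $D$-orbits in $G/L$ meet both $C$ and its complement. Since $D$ is commensurated, their images form a finite subset of $G/D$. Let $gD$ lie outside this subset. Then $C_g$ is invariant under $D\cap g^{-1}Dg$. So, for each $d\in D$, the finite set $C_g\mathbin{\triangle}d^{-1}C_g$ is invariant under a subgroup of finite index in $D$. All orbits of such a subgroup on $D/L$ are infinite, so this set is empty. Thus $C_g$ is $D$-invariant, and equals $\emptyset$ or $D/L$.

Replacing $C$ by its complement if necessary, we conclude that $C_g$ is empty for all but finitely many cosets $gD$ and is finite for the others. So $C$ is finite, a contradiction.
\end{proof}

\begin{Thm}\label{thm:tame}
Let $P$ be a directed poset in which every principal up-set is wqo. Then every noetherian group acting on $P$ is tame.
\end{Thm}

\begin{proof}
Suppose not, and fix $p\in P$. Replace $P$ by an order ideal that is minimal among those which contain $p$ and on which some noetherian group acts without being tame. Let $G$ be such a group. A subgroup of $G$ that is not tame has no finite orbit, so Proposition~\ref{prop:wall} applies to it.

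Let $I\neq P$ be an order ideal that meets $Gp$. A translate of $I$ contains $p$, so by minimality $G_I$ is tame on $I$. Combining Lemmas~\ref{lem:tame}(ii) and~\ref{lem:orbits}(iii), we obtain:
\begin{equation}\label{eq:ind}
G_I\text{ is tame, and there is }z\in I\text{ such that }G_y\lesssim G_z\text{ for all }y\in I.
\end{equation}

{\bf Step 1} \emph{There is $z\in P$ such that $G_y\lesssim G_z$ for all $y\in P$.}

Let $\kappa(y)$ be the commensurability class of $G_y$, and order $\mathscr K=\kappa(P)$ by $\lesssim$. The map $\kappa$ is order-preserving and $G$-equivariant, so $\mathscr K$ is directed. Suppose that $\mathscr K$ has no greatest element. Then it has no maximal element.

We first show that $\kappa(\up p\setminus\up x)$ is finite for every $x\in P$. If not, take a minimal down-set $D$ of $\up p$ with $D\cap\up x=\emptyset$ and $\kappa(D)$ infinite. Being a finite union of order ideals, $D$ is itself directed. It therefore generates an order ideal $I$ of $P$ with $p\in I$ and $x\notin I$. We may take the point $z$ of \eqref{eq:ind} in $D$. Then $\kappa$ is constant on $D\cap\up z$, while $\kappa(D\setminus\up z)$ is finite by minimality. This is a contradiction.

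It follows that $U=\kappa(\up p)$ is an almost invariant subset of $\mathscr K$, and that
\begin{equation}\label{eq:cofinal}
\text{for each }c\in\mathscr K,\text{ all but finitely many elements of }U\text{ are greater than }c.
\end{equation}
As for any almost invariant set (see \cite{cornulier}), the formula
\[\chi(g)=|U\setminus gU|-|gU\setminus U|\]
defines a homomorphism $G\to\mathbb Z$. Its kernel $H$ is not tame, by Lemma~\ref{lem:tame}(i). We shall obtain a contradiction by finding $h\in H$ with $\chi(h)>0$.

By Proposition~\ref{prop:wall} there is an $H$-cofinal order ideal $I\neq P$. Take $z\in I$ as in \eqref{eq:ind} and put $c=\kappa(z)$. Given $x\geq p$, choose $g\in H$ with $gx\in I$, and then $y\in I$ above $gx$ and $z$. The class $g^{-1}c=\kappa(g^{-1}y)$ belongs to $U$ and is at least $\kappa(x)$. Hence $Hc\cap U$ is infinite.

Consider the Schreier graph of $H$ on $Hc$, and let $\partial$ be the finite set of vertices in $U$ that have a neighbour outside $U$. The subgraph induced on $Hc\cap U$ has finitely many components, so it contains a path $c_0,c_1,\dots$ of distinct vertices. Write $c_i=g_ic_0$, where $g_0=1$ and each $g_{i+1}g_i^{-1}$ is a generator of $H$. By \eqref{eq:cofinal}, the set $E$ of indices $i$ for which $c_i$ lies below some element of $\partial$ is finite. So $Z=\bigcup_{i\in E}g_i^{-1}\partial$ is finite. Using \eqref{eq:cofinal} again, choose $m$ such that $c_m$ is greater than $c_0$ and than every element of $Z$, and put $h=g_m$. Then $c_0<hc_0<h^2c_0<\cdots$, and $h^kc_0\notin Z$ for $k\geq1$.

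We claim that $h^kc_0\in U$ for all $k\geq 1$. This holds for $k=1$; suppose that it holds for $k$. The vertices $g_ih^kc_0$, for $0\leq i\leq m$, form a path from $h^kc_0$ to $h^{k+1}c_0$. If this path leaves $U$, then $g_ih^kc_0\in\partial$ for some $i$. Since $c_i=g_ic_0\leq g_ih^kc_0$, we have $i\in E$, and so $h^kc_0\in Z$, which is false. The claim follows.

We now compute $\chi(h)$ as a sum over the $\langle h\rangle$-orbits in $\mathscr K$. Finite orbits contribute $0$. On an infinite orbit $\{h^kb:k\in\mathbb Z\}$, membership of $U$ is eventually constant in each direction. The orbit contributes $\varepsilon_+-\varepsilon_-$, where $\varepsilon_\pm$ is $1$ if $h^{\pm k}b\in U$ for all large $k$, and $0$ otherwise. If $\varepsilon_-=1$, then \eqref{eq:cofinal} gives $h^{-k}b\geq c_0$, that is, $b\geq h^kc_0$, for all large $k$. This contradicts \eqref{eq:cofinal} and the claim. So no orbit contributes negatively, whereas the orbit of $c_0$ contributes $1$. Thus $\chi(h)>0$, which completes Step 1.

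\smallskip
Take $z$ as in Step 1 and put $K=G_z$. Then $K$ is commensurated, and every subgroup with a finite orbit is $\lesssim K$. Let $K_1=K$, and let $K_{n+1}$ be the intersection of the subgroups of index at most $n$ in $K_n$. This is a characteristic subgroup of finite index in $K_n$, and every subgroup commensurable with $K$ contains $K_n$ for all large $n$. The normalisers of the $K_n$ in $G$ form an ascending chain. So there is $m$ such that all the $K_n$ with $n\geq m$ have the same normaliser $R$.

\smallskip
{\bf Step 2} \emph{The group $R/K_m$ is virtually polycyclic, and $R$ is tame.}

Observe that if $T$ is tame and $K_n\leq T\leq R$ with $n\geq m$, then $T/K_n$ is virtually polycyclic. Indeed, if $K'$ witnesses that $T$ is tame, then $K'\lesssim K_n$, so $K'K_n/K_n$ is finite. It is therefore enough to show that $R$ is tame.

Suppose not. Proposition~\ref{prop:wall} gives an $R$-cofinal order ideal $I\neq P$ with $e(R,R_I)>1$, and $R_I$ is tame by \eqref{eq:ind}. The normal subgroup $K_m$ of $R$ fixes every point of $Rz$, and one of these lies in $I$. By Lemma~\ref{lem:orbits}(iii), $K_n\leq R_I$ for some $n\geq m$. Then $R_I/K_n$ is virtually polycyclic and $e(R/K_n,R_I/K_n)>1$. By Corollary~\ref{cor:split}(i), $R/K_n$ is virtually polycyclic. As $K_n$ fixes $z$, the group $R$ is tame after all.

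\smallskip
{\bf Step 3} \emph{The group $G$ is tame.}

Let $J$ be given by Proposition~\ref{prop:wall} for $G$, and put $L=G_J$. Let $L'=G_{gJ}$ be any conjugate of $L$. It is tame by \eqref{eq:ind}; let $K'\trianglelefteq L'$ be as in Lemma~\ref{lem:tame}(ii) for its action on $P$. The order ideal $gJ$ contains a point $z'$ of $Gz$, so Lemma~\ref{lem:orbits}(iii) gives
\[K\sim G_{z'}\sim L'_{z'}\lesssim K'\lesssim K.\]
Hence $K_n$ is a subgroup of finite index in $K'$ for some $n\geq m$. Now $L'$ permutes the finitely many subgroups of $K'$ of that index, and so $L'\lesssim R$.

Consider the subgroups $D$ with $K_m\leq D\leq R$ such that $L'\lesssim D$ for every conjugate $L'$ of $L$. We have just seen that $R$ is one. Choose $D$ so that the Hirsch length of $D/K_m$ is as small as possible. For $g\in G$, the subgroup $(D\cap gDg^{-1})K_m$ satisfies the same conditions, so it has finite index in $D$. It contains $D\cap gDg^{-1}$ with finite index, since $K_m$ is commensurated. Thus $D\lesssim gDg^{-1}$ for all $g$, and $D$ is commensurated. Also $D$ is tame, being a subgroup of $R$.

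By Lemma~\ref{lem:comm}, either $D$ has finite index in $G$ or $D\sim L$. In the second case $L$ is commensurated, and Corollary~\ref{cor:split}(ii) gives a normal subgroup commensurable with $L$ whose quotient is virtually cyclic. In both cases $G$ is tame by Lemma~\ref{lem:tame}(i). This contradiction completes the proof.
\end{proof}

If $K\trianglelefteq G$ has a finite orbit at $x$, then a characteristic subgroup of finite index in $K$ fixes $x$, and hence fixes every point of $Gx$. So Theorem~\ref{thm:tame} says that $G$ acts on some orbit through a virtually polycyclic quotient.

\section{The ascending chain condition}\label{sec:acc}

We now show that the product of two noetherian acts is noetherian. In this section we reverse the order used in Section~\ref{sec:dcc}, so that in an $M$-act
\[x\leq y\iff y\in Mx.\]
The subacts are now the up-sets, and a noetherian act is wqo. A subact is \emph{large} if it has at least two elements. We write $A^\sharp$ for the set of elements $a\in A$ that are not fixed points, that is, for which $Ma$ is large.

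\begin{defn}
A noetherian act $A$ is \emph{uniform} if it has at least two elements and at most one fixed point, and every non-trivial congruence on $A$ is non-trivial on every large subact.
\end{defn}

In a uniform act the intersection of two large subacts is large, as we see by considering Rees congruences. Hence $A^\sharp$ is directed.

The next lemma constructs a group of fractions for a uniform act. Its last part is the usual globalisation of a partial action, as in \cite{kl}.

\begin{Lem}\label{lem:hull}
Let $A$ be a uniform $M$-act. There is a noetherian group $G(A)$ acting by order automorphisms on a directed quasi-ordered set $\widehat A$, such that:
\begin{enumerate}
\item[(i)] every principal up-set of $\widehat A$ is wqo, and $A^\sharp$ is an up-set of $\widehat A$;
\item[(ii)] if $a,a'\in A^\sharp$ are twins, then $a'=ga$ for some $g\in G(A)$;
\item[(iii)] if $a$, $ga$ and $sa$ lie in $A^\sharp$, where $g\in G(A)$ and $s\in M$, then $g(sa)=s(ga)$.
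\end{enumerate}
\end{Lem}

\begin{proof}
Call two isomorphisms between large subacts of $A$ \emph{equivalent} if they agree on some large subact. The equivalence classes form a group $G(A)$ under composition.

Equivalent isomorphisms $\varphi,\psi$ agree wherever both are defined. Indeed, $\psi\varphi^{-1}$ is an isomorphism between subacts that fixes a large subact pointwise. The equivalence relation generated by its graph is a congruence, which is trivial on that subact. It is therefore trivial, and $\psi\varphi^{-1}$ is an identity map.

For $g\in G(A)$ and $a,a'\in A^\sharp$, write $g\cdot a=a'$ if some representative of $g$ maps $a$ to $a'$. By the above, this defines a partial map on $A^\sharp$, whose domain is a non-empty up-set. We have $1\cdot a=a$, and $g\cdot a=a'$ implies $g^{-1}\cdot a'=a$. If $g\cdot(h\cdot a)$ is defined, then it equals $(gh)\cdot a$. If $g\cdot a=h\cdot a$, then representatives of $g$ and $h$ agree on $Ma$, so $g=h$.

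For a subgroup $H\leq G(A)$, the pairs $(a,h\cdot a)$ with $h\in H$, together with the diagonal, form a congruence on $A$. Here we use that $A$ has at most one fixed point. By the last sentence of the previous paragraph, this congruence determines $H$. Hence $G(A)$ is noetherian.

Let $\widehat A$ be the quotient of $G(A)\times A^\sharp$ by the equivalence relation that identifies $(g,a)$ with $(h,a')$ when $(h^{-1}g)\cdot a=a'$. Write $[g,a]$ for the class of $(g,a)$, and let $G(A)$ act by left multiplication on the first coordinate. Identify $a\in A^\sharp$ with $[1,a]$; then $ga=a'$ if and only if $g\cdot a=a'$. This gives (ii) and (iii).

Declare the elements above $[g,a]$ to be the $[g,a']$ with $a\leq a'\in A^\sharp$. This is well defined, since $g\cdot a=a'$ implies that $g$ maps $Ma\cap A^\sharp$ onto $Ma'\cap A^\sharp$. It is an invariant quasi-order satisfying (i). Finally, $[g,a]$ lies below a point of $A^\sharp$, because $g\cdot a'$ is defined for some $a'\geq a$. So $\widehat A$ is directed.
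\end{proof}

\begin{Thm}\label{thm:acc}
If $A$ is a noetherian $M$-act and $B$ is a noetherian $N$-act, then $A\times B$ is a noetherian $(M\times N)$-act.
\end{Thm}

\begin{proof}
Suppose that $X=A\times B$ is not noetherian. Factoring $A$ and then $B$ by a maximal congruence for which this remains so, we may assume that $(A/\alpha)\times B$ and $A\times(B/\beta)$ are noetherian for all non-trivial congruences $\alpha$ and $\beta$. Let $\theta_1\subsetneq\theta_2\subsetneq\cdots$ be congruences on $X$, and let $\theta$ be their union.

\smallskip
{\bf Step 1} \emph{The acts $A$ and $B$ are uniform.}
Let $A'$ and $B'$ be large subacts of $A$ and $B$. The act $X/(A'\times B)$ is a quotient of $(A/A')\times B$, and $(A'\times B)/(A'\times B')$ is a quotient of $A'\times(B/B')$. By Lemma~\ref{lem:ext}, $X/(A'\times B')$ is noetherian, and hence
\begin{equation}\label{eq:large}
\text{the chain }(\theta_n)\text{ does not stabilise on }A'\times B'.
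\end{equation}

If $a$ is a fixed point of $A$, then $\{a\}\times B$ is noetherian. So $|A|\geq2$, and symmetrically $|B|\geq 2$. By \eqref{eq:large} and Lemma~\ref{lem:ext}, $A$ cannot have two fixed points. If a non-trivial congruence $\alpha$ were trivial on $A'$, then $A'\times B$ would embed in the noetherian act $(A/\alpha)\times B$, contrary to \eqref{eq:large}. So $A$ is uniform, and symmetrically so is $B$.

\smallskip
{\bf Step 2} \emph{We describe $\theta$ by means of a group.}
Let $b\in B^\sharp$, and suppose that $\alpha=\theta_n^b$ is non-trivial. For $k\geq n$, the restriction of $\theta_k$ to $A\times Nb$ comes from a congruence on the noetherian act $(A/\alpha)\times Nb$. This contradicts \eqref{eq:large}. Hence $\theta^b$ is trivial for all $b\in B^\sharp$, and similarly ${}^a\theta$ is trivial for all $a\in A^\sharp$.

Put $X^\sharp=A^\sharp\times B^\sharp$ and $Z=X\setminus X^\sharp$. The subact $Z$ is noetherian, being a union of at most two subacts of the form $\{a\}\times B$ or $A\times\{b\}$ with $a,b$ fixed points. No element of $X^\sharp$ is $\theta$-related to an element of $Z$. For if $(a,b)\in X^\sharp$ is related to $(a',b')$ with $a'$ fixed, then $(sa,b)\,\theta\,(a',b')\,\theta\,(a,b)$ for all $s\in M$, which makes $a$ a fixed point. The other case is symmetric.

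In the notation of Lemma~\ref{lem:hull}, the noetherian group $G=G(A)\times G(B)$ acts on $\widehat X=\widehat A\times\widehat B$. This set is directed, its principal up-sets are wqo, and it contains $X^\sharp$ as an up-set. By Lemmas~\ref{lem:twins} and~\ref{lem:hull}(ii), every pair in $\theta$ with entries in $X^\sharp$ has the form $(x,gx)$ with $g\in G$. By Lemma~\ref{lem:hull}(iii), for $x,gx\in X^\sharp$ we have
\begin{equation}\label{eq:open}
x\,\theta_n\,gx\ \text{ and }\ x\leq y\in\widehat X\quad\Longrightarrow\quad y\,\theta_n\,gy.
\end{equation}
Let $H$ be the set of $g\in G$ such that $x\,\theta\,gx$ for some $x$ with $x,gx\in X^\sharp$. Since $\widehat X$ is directed, \eqref{eq:open} shows that $H$ is a subgroup of $G$.

\smallskip
{\bf Step 3} \emph{The chain stabilises on a non-empty up-set of $X^\sharp$.}
Apply Theorem~\ref{thm:tame} to the action of $H$ on the poset associated with $\widehat X$. We obtain $K\trianglelefteq H$, with $H/K$ virtually polycyclic, that has a finite orbit on this poset. Fix a finite symmetric generating set of $K$. By \eqref{eq:open}, there are $m$ and $p\in X^\sharp$ such that $x\,\theta_m\,kx$ for every generator $k$ and all $x\geq p$. Increasing $p$, we may assume that there are only finitely many sets $\up kp$ with $k\in K$. Then
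\[Q=\bigcap_{k\in K}\up kp\]
is a non-empty $K$-invariant up-set contained in $\up p$. Therefore $x\,\theta_m\,kx$ for all $x\in Q$ and $k\in K$.

For a subgroup $U\leq H$ let
\[T_U=\{(x,g)\in Q\times U: gx\in Q\text{ and }x\,\theta\,gx\}.\]
Say that $U$ is \emph{captured} if there is a single $n$ such that $x\,\theta_n\,gx$ for all $(x,g)\in T_U$. We have shown that $K$ is captured, and we claim that $H$ is. There is a finite subnormal series from $K$ to $H$ whose factors are finite or infinite cyclic. So it is enough to show that if $U\trianglelefteq U'$ is one step of this series and $U$ is captured, then so is $U'$.

Suppose that $U'/U$ is finite. Order $T_{U'}$ by putting $(x,g)\leq(x',g')$ if $x\leq x'$ and $gU=g'U$. This set is wqo, so it has a finite basis $\{(x_i,g_i)\}$. Choose $n$ that works for $U$ and such that $x_i\,\theta_n\,g_ix_i$ for all $i$. Let $(x,g)\in T_{U'}$ lie above $(x_i,g_i)$. Then $g_ix\in Q$, and $x\,\theta_n\,g_ix$ by \eqref{eq:open}. Hence $(g_ix,gg_i^{-1})\in T_U$, and so $x\,\theta_n\,g_ix\,\theta_n\,gx$.

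Suppose instead that $U$ is the kernel of a surjection $\psi:U'\to\mathbb Z$. Order the pairs $(x,g)\in T_{U'}$ with $\psi(g)>0$ by putting $(x,g)\leq(x',g')$ if $x\leq x'$ and $\psi(g)\leq\psi(g')$. This set is also wqo; choose a finite basis and $n$ as before. If $(x,g)$ lies above $(x_i,g_i)$, then $x\,\theta_n\,g_ix$ and $(g_ix,gg_i^{-1})\in T_{U'}$, with
\[0\leq\psi(gg_i^{-1})<\psi(g).\]
By induction on $\psi(g)$ we obtain $x\,\theta_n\,gx$ whenever $\psi(g)\geq0$. If $\psi(g)<0$, apply this to $(gx,g^{-1})$.

Thus $H$ is captured, which means that the chain stabilises on $Q$.

\smallskip
Choose $(a,b)\in Q$. Then $Ma$ and $Nb$ are large and $Ma\times Nb\subseteq Q\cup Z$. The chain stabilises on $Q$ and on $Z$, and never relates a point of $Q$ to a point of $Z$. So it stabilises on $Ma\times Nb$, contrary to \eqref{eq:large}.
\end{proof}

\section{Direct products}\label{sec:direct}

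We now return to monoids. The left congruences on $M$ are the congruences of the $M$-act $M$. The two-sided congruences are those of the $(M\times M^{\mathrm{op}})$-act $M$, with $(s,t)x=sxt$. In each case, the act associated with $M\times N$ is the product of the acts associated with $M$ and with $N$. All four chain conditions pass to homomorphic images. Theorems~\ref{thm:dcc} and~\ref{thm:acc} therefore give the following.

\begin{Thm}\label{thm:direct}
Let $\mathcal P$ be any one of the following conditions: DCC on left congruences, DCC on two-sided congruences, ACC on left congruences, ACC on two-sided congruences. The direct product of two monoids satisfies $\mathcal P$ if and only if both factors do.
\end{Thm}

\begin{Cor}
A monoid generated by finitely many submonoids that commute with one another elementwise and satisfy $\mathcal P$ itself satisfies $\mathcal P$.
\end{Cor}

The free monogenic monoid is noetherian, so we also obtain a Hilbert basis theorem.

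\begin{Cor}
If $M$ satisfies ACC on two-sided (left) congruences, then so does $M\times C$ for every finitely generated commutative monoid $C$.
\end{Cor}

\begin{Rem}
Identities are essential in Theorem~\ref{thm:direct}. Let $G$ be an infinite group and $\{e,f\}$ a left zero semigroup. For any subset $Y\subseteq G$, identifying $(g,e)$ with $(g,f)$ for all $g\in Y$ gives a left congruence on $G\times\{e,f\}$. So this semigroup is neither left artinian nor left noetherian, although $G$ may be both \cite{olshanskii}.
\end{Rem}

\section{Graph products}\label{sec:gp}

Let $\Gamma=(V,E)$ be a simple graph and let $\mathcal M=\{M_\alpha:\alpha\in V\}$ be a family of non-trivial monoids. The \emph{graph product} $\GP=\GP(\Gamma,\mathcal M)$ is the quotient of their free product by the relations $xy=yx$, where $x\in M_\alpha$, $y\in M_\beta$ and $(\alpha,\beta)\in E$ \cite{dacosta}.

We use two facts from \cite[Sections 2 and 4]{yang}. For $V'\subseteq V$, mapping the vertex monoids indexed by $V'$ to $1$ gives a retraction onto the graph product on $V\setminus V'$. If $V$ is partitioned into two sets, with every vertex of one adjacent to every vertex of the other, then $\GP$ is the direct product of the two corresponding graph products.

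We first deal with free products. For the left noetherian property in this case, compare \cite[Section 7]{miller}.

\begin{Lem}\label{lem:free}
Let $M$ and $N$ be non-trivial monoids and let $F=M*N$.
\begin{enumerate}
\item[(i)] $F$ does not satisfy DCC on two-sided congruences. If $M$ is not a group, then $F$ does not satisfy DCC on ideals.
\item[(ii)] If $|M|\geq3$ or $|N|\geq3$, then $F$ does not satisfy ACC on two-sided congruences.
\item[(iii)] If $|M|=|N|=2$, then $F$ is left noetherian.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $b\in N\setminus\{1\}$. For (i) and (ii), suppose first that $M$ is not a group. Then $M$ has an element $a$ with neither a left nor a right inverse: take any non-unit, unless $xy=1\neq yx$ for some $x,y\in M$, in which case take $a=yx$.

Let $v$ be a reduced word that begins and ends with letters from $N$. Since $1\notin Ma\cup aM$, the reduced form of every element of the ideal $FavaF$ contains $v$ as a factor. Hence the ideals $F(ab)^naF$, for $n\geq 1$, form a strictly descending chain, which proves (i). For (ii), put
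\[v_n=b'(ab)^nab'\quad\text{or}\quad v_n=ba'(ba)^nba'b,\]
according as there is some $b'\in N\setminus\{1,b\}$ or some $a'\in M\setminus\{1,a\}$. Then $av_ma$ contains $v_n$ only if $m=n$. So the ideals generated by $av_1a,\dots,av_na$ form a strictly ascending chain, as do their Rees congruences.

Now suppose that $M$ and $N$ are groups. The kernel $C$ of $F\to M\times N$ is a non-trivial free group. The subgroups $C^{2^n}[C,C]$ are normal in $F$ and strictly decrease, which proves (i). For (ii), we may suppose that $a,a'$ are distinct elements of $M\setminus\{1\}$. As in \cite[Section V.10]{ls}, consider
\[r_n=\prod_{i=100n+1}^{100n+100}(ab)^ia'b\qquad(n\geq1).\]
A subword of a cyclic word $r_n^{\pm1}$ that contains three of the letters $a'^{\pm1}$ encloses two consecutive runs, whose lengths determine $n$, the sign and the position. So a piece of $r_n$ has length at most $6(100n+101)+2$, and the $r_n$ satisfy the condition $C'(1/6)$. By \cite[Theorem V.9.3]{ls}, a non-trivial element of the normal closure of $r_1,\dots,r_{n-1}$ contains more than half of a cyclic conjugate of some $r_m^{\pm1}$ with $m<n$. Thus $r_n$ is not in this normal closure, and (ii) follows.

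For (iii), let $M=\{1,a\}$ and $N=\{1,b\}$. If both are groups, then $F$ is infinite dihedral, so we may assume that $a^2=a$. The subact $Fa\cup Fab$ has finite complement in $F$, and $Fab$ is an image of $Fa$. By Lemma~\ref{lem:ext}, it is enough to show that every non-trivial congruence $\theta$ on $Fa$ has finitely many classes.

The elements of $Fa$ are the alternating words $w_i$ of length $i\geq1$ that end in $a$. Let $w_i\,\theta\,w_j$ with $i<j$. If $i$ is even and $j=i+1$, then multiplying by $b$ replaces $(i,j)$ by $(i,i+2)$ or $(i-1,i+2)$, so we may exclude this case. If now $i$ and $j$ have different parity, multiplying by $a$ makes them both odd and keeps them distinct. So we may assume that they have the same parity. Then $w_{i+k}\,\theta\,w_{j+k}$ for all $k\geq0$, as required.
\end{proof}

\begin{Lem}\label{lem:finite}
If $\GP$ satisfies ACC or DCC on two-sided congruences, then $V$ is finite.
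\end{Lem}

\begin{proof}
The kernel of the retraction associated with $V'\subseteq V$ increases strictly with $V'$.
\end{proof}

\begin{Thm}\label{thm:gpdcc}
A graph product $\GP(\Gamma,\mathcal M)$ of non-trivial monoids satisfies DCC on left (two-sided) congruences if and only if $\Gamma$ is finite and complete and every vertex monoid satisfies DCC on left (two-sided) congruences.
\end{Thm}

\begin{proof}
Either condition implies DCC on two-sided congruences and passes to retracts. So necessity follows from Lemmas~\ref{lem:finite} and~\ref{lem:free}(i). Sufficiency follows from Theorem~\ref{thm:direct}.
\end{proof}

\begin{Thm}\label{thm:gpacc}
A graph product $\GP(\Gamma,\mathcal M)$ of non-trivial monoids satisfies ACC on left (two-sided) congruences if and only if the following hold:
\begin{enumerate}
\item[(i)] $V$ is finite and every vertex monoid satisfies ACC on left (two-sided) congruences;
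\item[(ii)] each vertex is non-adjacent to at most one other vertex;
\item[(iii)] if $\alpha$ and $\beta$ are distinct and non-adjacent, then $|M_\alpha|=|M_\beta|=2$.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that $\GP$ satisfies the chain condition. Considering retracts, we obtain (i) from Lemma~\ref{lem:finite} and (iii) from Lemma~\ref{lem:free}(ii). If $\alpha$ were non-adjacent to two other vertices $\beta$ and $\gamma$, then $\GP$ would map onto $M_\alpha*(M_\beta\times M_\gamma)$, contrary to Lemma~\ref{lem:free}(ii). So (ii) holds.

Conversely, (i)--(iii) imply that $\GP$ is a finite direct product in which each factor is a vertex monoid or a free product of two monoids of order two. The result follows from Lemma~\ref{lem:free}(iii) and Theorem~\ref{thm:direct}.
\end{proof}

Yang and Gould also ask about DCC on left ideals. This case is much easier, and we include it for completeness.

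\begin{Prop}
The class of monoids with DCC on left ideals is closed under finite direct products. A graph product of non-trivial monoids belongs to this class if and only if every vertex monoid does, only finitely many vertex monoids are not groups, and each vertex carrying a non-group is adjacent to all other vertices.
\end{Prop}

\begin{proof}
A monoid has DCC on left ideals exactly when it is wqo under the order of Section~\ref{sec:dcc}, which gives the first statement. A graph product as described is the direct product of a group and finitely many vertex monoids, so it belongs to the class.

Conversely, the condition passes to retracts, and Lemma~\ref{lem:free}(i) gives the statement on adjacency. Suppose that $a_1,a_2,\dots$ are elements of distinct vertex monoids, none having a left inverse. They commute, and retracting onto the vertex monoids shows that the left ideals $\GP a_1\cdots a_n$ form a strictly descending chain. So only finitely many vertex monoids are not groups.
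\end{proof}

We finish with two questions. The proof of Theorem~\ref{thm:acc} depends on the structure theory of groups with more than one relative end, whereas that of Theorem~\ref{thm:dcc} is elementary. It would be interesting to know whether this dependence can be avoided. We also do not know whether `virtually polycyclic' can be replaced by `virtually abelian' in the conclusion of Theorem~\ref{thm:tame}.

\end{document}
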